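\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newenvironment{proof}{\par\noindent\textbf{Proof:}}{\hfill$\Box$\par\medbreak}
\newenvironment{remark}{\begin{quote}\small\textbf{Remark.}\enspace}{\end{quote}}

\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathbb{F}}
\newcommand\E{\mathbb{E}}
\newcommand\one{\mathbf{1}}
\newcommand\rank{\mathop{\mathrm{rank}}}
\newcommand\supp{\mathop{\mathrm{supp}}}
\newcommand\NP{\mathrm{NP}}
\newcommand\coNP{\mathrm{coNP}}

\title{Grand Couplings and Coalescence Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A finite Markov chain can be run from all its states at once, by applying
  independent random maps. Trajectories that meet stay together, and the number
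  of trajectories left in the end depends on the law of the maps. Grimmett and
  Holmes write $K(P)$ for the set of numbers obtainable from an irreducible
  transition matrix $P$, and ask whether this set can be determined.

  We answer their question. A finite non-empty set of positive integers is of
  the form $K(P)$ exactly when its least element divides all the others. For
  rational $P$, membership in $K(P)$ is in $\NP$. It is $\NP$-complete for each
  fixed number greater than one, even for doubly stochastic matrices. Computing
  the whole set is equivalent to solving a list of instances of an
  $\NP$-complete problem. Every non-trivial property of the set $K(P)$ of an
  aperiodic chain is $\NP$-hard or $\coNP$-hard.

  The realization and hardness results come from one construction. It produces
  a strictly positive matrix in which each proposed coalescence number is
  switched on or off by its own combinatorial problem, and in which no other
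  number can occur.
\end{abstract}

{\small\tableofcontents}

\section{Introduction, preliminaries and notation}

Suppose that a token is placed on every state of a finite Markov chain. At each
tick of a clock, a map from states to states is drawn at random, and all the
tokens move according to it. We ask that each token, watched alone, should
follow the chain. The law of the map is then called a \emph{grand coupling}.
Tokens that land on the same state are never separated, so the number of
occupied states settles at a limit. This limit is almost surely constant, and is
called the \emph{coalescence number} of the coupling.

The transition matrix does not fix this number. If all the transitions on $n$
states are equally likely, we may draw a random constant map, and one token is
left after the first step. We may also draw a random permutation, and no two
tokens ever meet. The difference matters in simulation: coupling from the past
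\cite{PW} terminates only for couplings whose coalescence number is one.

Write $K(P)$ for the set of coalescence numbers of the grand couplings of $P$.
Grimmett and Holmes began the study of this set in \cite{GH1}. In
\cite[Question 3.3(1)]{GH2} they ask whether $K(P)$ can be determined for a
given $P$. They also single out its largest element $k_{\max}$, whose
identification they call the avoidance problem with simultaneous updating
\cite[Remark 3.4]{GH2}.

Several things are known. The least element of $K(P)$ is the period of the
chain, and $n$ belongs to $K(P)$ when $P$ is doubly stochastic. Other elements
can be obtained from \emph{block measures}, which permute the blocks of a
partition of the states \cite{GH1,GH2}. In the other direction, an argument of
Friedman \cite{Fr} from the theory of road colouring shows that the groups of
tokens which eventually coalesce all have the same stationary mass. Luongo
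\cite{Lu} has recently used this to prove that $K(P)=\{1\}$ for almost every
positive matrix. He also shows that any law of the final partition can be
obtained from a matrix whose rows all equal the stationary distribution. For the
neighbouring problem of road colourings, D'Angeli and Rodaro \cite{DR} prove that
the existence of a non-synchronizing colouring is $\NP$-complete.

For a matrix with equal rows these facts give the answer: $K(P)$ consists of the
$k$ for which the states can be split into $k$ sets of equal mass. This already
contains the partition problem. But such sets $K(P)$ are closed under taking
divisors, and for a doubly stochastic matrix the masses say only that $k$
divides $n$. So the known facts tell us neither which sets occur, nor how much
the dynamics adds to the arithmetic of the stationary distribution.

We show that, once the period is fixed, the elements of $K(P)$ are entirely
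independent of each other. Any pattern can occur, and each element can be made
to depend on a separate instance of an $\NP$-complete problem. We also show that
$K(P)$ is no harder to determine than that.

The difficulty is to exclude couplings. A coupling need not respect any
partition, and its coalescence number is a property of the whole semigroup
generated by its support. We attach to each coupling a linear space of functions
that is invariant under $P$ and has generators of a very special shape. We then
build a matrix with so few such spaces that they can all be examined.

\subsection{Plan of the paper}

Section~\ref{sec:maps} recalls the description of coalescence in terms of sets
of maps, and introduces the \emph{class space} of a coupling.
Section~\ref{sec:criterion} gives a finite criterion for membership in $K(P)$.

The next two sections contain the construction. Section~\ref{sec:tools} prepares
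its two ingredients: an effective substitute for choosing a matrix at random,
and small state spaces with many independent coordinates.
Section~\ref{sec:main} combines them in the main result,
proposition~\ref{prop:main}.

In section~\ref{sec:cons} we deduce which sets occur and what it costs to
compute them. We end with the questions that remain.

\subsection{Mathematical framework}

All chains are finite and irreducible, and couplings use independent,
identically distributed maps, as in \cite{GH2}. In statements about algorithms,
a matrix has rational entries written in binary.

We use the following published results.
\begin{itemize}
\item The Birkhoff--von Neumann theorem: a doubly stochastic matrix is a convex
  combination of permutation matrices.
\item Carath\'eodory's theorem, Bertrand's postulate, and the polynomial time
  solvability of linear equations and linear programs over $\Q$.
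\item The period of $P$ belongs to $K(P)$ \cite[Theorem 3.13]{GH2}.
\item The problem \textsc{Partition} is $\NP$-complete \cite{Ka}: given integers
  $(a_x)_{x\in X}$, decide whether $\sum_x a_xh(x)=0$ for some
  $h\in\{-1,1\}^X$.
\end{itemize}

\subsection{Notation}

\begin{itemize}
\item The state space is $S$, it has $n$ elements, and $[k]=\{1,\dots,k\}$.
\item Maps act on the right. We write $s\cdot f$ for the image of $s$, and $fg$
  for $f$ followed by $g$.
\item Functions on $S$ are column vectors, so that
  $(P\psi)(s)=\sum_{t}p_{st}\psi(t)$. The indicator of $B\subseteq S$ is
  $\one_B$, and $\one=\one_S$. The matrix $M_f$ of a map $f$ is given by
  $(M_f\psi)(s)=\psi(s\cdot f)$.
\item Probability vectors are rows. For such a vector $\nu$, we write
  $\nu^\perp=\{\psi\mid\nu\psi=0\}$. The stationary distribution of $P$ is
  $\pi$.
\end{itemize}

\section{Couplings as sets of maps}\label{sec:maps}

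\subsection{Motivations and basic definitions}

\begin{defn}
  A \emph{coupling} of $P$ is a probability measure $\mu$ on the maps $S\to S$
  such that $P=\sum_f\mu(f)M_f$.
\end{defn}

Let $F$ be a non-empty set of maps. A \emph{word} is a composite of elements of
$F$, and $\rank F$ is the least size of the image $S\cdot w$ of a word. A word
that attains this size is \emph{minimal}, and so is its image. Two distinct
states are \emph{mergeable} if some word sends them to the same state.

In an independent sequence of maps with law $\mu$, every word over $\supp\mu$
occurs almost surely. So the coalescence number $k(\mu)$ is $\rank(\supp\mu)$,
and
\[
  K(P)=\{\,\rank(\supp\mu)\mid\mu\text{ is a coupling of }P\,\}.
\]
The following is standard in the theory of synchronizing automata.

\begin{lem}\label{lem:minimal}
  Let $F$ have rank $k$.
  \begin{enumerate}
  \item The image of a word is minimal iff it contains no mergeable pair.
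  \item If $w$ is minimal, then so is $fw$ for every $f\in F$.
  \item A minimal word $w$ maps every minimal image bijectively onto $S\cdot w$.
  \end{enumerate}
\end{lem}
\begin{proof}
  An image that contains a mergeable pair can be made smaller. If $S\cdot u$
  contains no such pair and $w$ is minimal, then
  $|S\cdot u|=|S\cdot uw|\le|S\cdot w|=k$. This proves the first point.

  For any word $u$, the set $S\cdot uw$ lies in $S\cdot w$ and has at least $k$
  elements, so it equals $S\cdot w$. The other two points follow.
\end{proof}

\subsection{The class space}

\begin{defn}
  Let $F$ have rank $k$. A \emph{class} is a non-empty fibre of a minimal word.
  The \emph{class space} of $F$ is
  \[
    W=\mathrm{span}\,\{\,\one_C-\tfrac1k\one\mid C\text{ is a class}\,\}.
  \]
  The class space of a coupling is that of its support.
\end{defn}

Each minimal word partitions $S$ into $k$ classes, and different minimal words
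may give different partitions. The class space takes account of all of them. It
is non-zero exactly when $k\ge2$.

\begin{lem}\label{lem:space}
  Let $\mu$ be a coupling of $P$, with coalescence number $k$ and class space
  $W$. We have:
  \begin{enumerate}
  \item $PW\subseteq W$;
  \item $\one\notin W$;
  \item if $B\subseteq S$ and $\one_B-m\one\in W$ for a real number $m$, then
    $km$ is an integer;
  \item $W\subseteq\pi^\perp$, so that every class has stationary mass $1/k$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Let $C$ be a fibre of the minimal word $w$, and let $f\in\supp\mu$. Since
  $S\cdot fw=S\cdot w$, the preimage of $C$ under $f$ is a non-empty fibre of the
  minimal word $fw$. Hence $M_fW\subseteq W$, and point~1 follows by averaging
  over $f$.

  Fix a minimal image $I$. By lemma~\ref{lem:minimal}, every class meets $I$ in
  exactly one state. So every function in $W$ has sum zero over $I$. This gives
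  point~2, and also point~3, with $km=|B\cap I|$.

  Finally, the averages $\frac1T\sum_{t<T}P^t$ converge to $\one\pi$. If
  $\psi\in W$, then $(\pi\psi)\one\in W$ by point~1, and $\pi\psi=0$ by point~2.
\end{proof}

\noindent
The last point is Friedman's equal mass theorem \cite{Fr}. What we need in
addition is that a class space is at once invariant and generated by two-valued
functions.

\subsection{Couplings from partitions}

All the couplings needed in the main construction are block measures in the
sense of Grimmett and Holmes \cite{GH1,GH2}. We recall how they are obtained.

\begin{defn}
  Given a partition of $S$ into $k$ blocks, a \emph{contrast} is a function that
  is constant on each block, and whose $k$ values have sum zero.
\end{defn}

\begin{lem}\label{lem:block}
  Suppose that $P$ is strictly positive, and maps the contrasts of a partition
  $B_1,\dots,B_k$ to contrasts. Then $k\in K(P)$.
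\end{lem}
\begin{proof}
  Since $P\one=\one$, the matrix $P$ preserves the functions that are constant
  on blocks. So $\lambda_{ab}=\sum_{t\in B_b}p_{st}$ has the same value for all
  $s\in B_a$. The stochastic matrix $\Lambda=(\lambda_{ab})$ preserves the
  vectors of sum zero. Its column sums are therefore equal, and it is doubly
  stochastic.

  Choose a random permutation $\sigma$ of $[k]$ with
  $\Pr(\sigma(a)=b)=\lambda_{ab}$. Given $\sigma$, send each $s\in B_a$
  independently to $t\in B_{\sigma(a)}$ with probability
  $p_{st}/\lambda_{a\sigma(a)}$. This is a coupling of $P$. Its maps send
  different blocks into different blocks, so the rank is at least $k$. With
  positive probability the map is constant on each block, so the rank is $k$.
\end{proof}

\begin{remark}
  Block measures do not account for all of $K(P)$. On the states $1,2,1',2'$,
  take
  \[
    P=\frac1{16}\begin{pmatrix}6&3&6&1\\8&2&4&2\\6&1&6&3\\4&2&8&2\end{pmatrix},
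    \qquad \pi=\frac18(3,1,3,1).
  \]
  This matrix commutes with the exchange $i\leftrightarrow i'$. Move $1$ and $2$
  independently, and let $1'$ and $2'$ mirror them. The resulting coupling has
  rank $2$. Since $\pi(1)>1/3$, we get $K(P)=\{1,2\}$.

  A block measure with two blocks would give a non-constant eigenvector with
  entries $\pm1$, whose eigenvalue would be rational. On antisymmetric
  functions the eigenvalues are $\pm\sqrt8/16$, so this vector would be
  symmetric. But $(1,-1,1,-1)$ is not an eigenvector.
\end{remark}

\section{A finite criterion}\label{sec:criterion}

A coupling may have $n^n$ maps in its support. Discarding some of them can
increase the rank, so Carath\'eodory's theorem alone does not give a short
certificate. We first set aside enough maps to keep every mergeable pair
mergeable.

\begin{prop}\label{prop:np}
  We have $k\in K(P)$ iff there is a set $F$ of at most $2n^2$ maps, of rank
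  $k$, such that $P$ is a convex combination of the $M_f$, $f\in F$, with
  strictly positive coefficients. For rational $P$, deciding whether $k\in K(P)$
  is in $\NP$.
\end{prop}
\begin{proof}
  The condition is clearly sufficient. Conversely, let $\mu$ be a coupling with
  $k(\mu)=k$. For each mergeable pair, take the first map of a shortest word
  that merges it. These maps form a set $F_0\subseteq\supp\mu$ with at most
  $\binom n2$ elements. By induction on the length of a shortest merging word,
  every mergeable pair is merged by a word over $F_0$.

  Write $\mu=\varepsilon\sum_{f\in F_0}\delta_f+(1-\varepsilon|F_0|)\mu'$, with
  $\varepsilon>0$ small and $\mu'$ a probability measure on $\supp\mu$. The
  stochastic matrices span an affine space of dimension $n(n-1)$. So $\mu'$ can
  be replaced by a measure that has the same matrix and is supported on at most
  $n(n-1)+1$ elements of $\supp\mu$. We obtain a coupling whose support $F$
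  satisfies $F_0\subseteq F\subseteq\supp\mu$ and $|F|\le2n^2$.

  The sets $F$ and $\supp\mu$ have the same mergeable pairs. By
  lemma~\ref{lem:minimal}, a minimal image for $F$ is minimal for $\supp\mu$.
  Hence $\rank F=k$.

  It remains to check such a set $F$ in polynomial time. The existence of
  strictly positive coefficients is a linear program. The rank is computed by
  the usual greedy method \cite{Ep}: a search in the graph of pairs finds a
  merging word for each mergeable pair, and we apply such words to $S$ until the
  image contains no mergeable pair.
\end{proof}

The class space also shows how exceptional it is for $K(P)$ to be non-trivial.
The following sharpens the almost-everywhere statement of \cite{Lu}.

\begin{cor}\label{cor:codim}
  Let $n\ge2$. Among the irreducible stochastic matrices, those with
  $K(P)\ne\{1\}$ lie in a finite union of affine subspaces of codimension at
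  least $n-1$. This bound is attained.
\end{cor}
\begin{proof}
  There are finitely many possible class spaces on $S$. If one of them has
  dimension $j\ge1$, then $j\le n-1$ because it does not contain $\one$. For the
  same reason, preserving it imposes $j(n-j)\ge n-1$ independent conditions on a
  matrix with $P\one=\one$. The doubly stochastic matrices have codimension
  $n-1$, and they satisfy $n\in K(P)$.
\end{proof}

\section{Two ingredients}\label{sec:tools}

\subsection{Effective genericity}

If a matrix is chosen at random in an affine family, then almost surely its class
spaces are invariant under the whole family. For a reduction we need such a
matrix explicitly. Since class spaces have small generators, it is enough to give
the parameters very different orders of magnitude.

\begin{lem}\label{lem:generic}
  Let $P_0$ be a strictly positive rational stochastic matrix. Let $\mathcal L$
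  be a linear space of matrices with row sums zero, given by a rational basis.
  One can compute in polynomial time a strictly positive rational stochastic
  matrix $P\in P_0+\mathcal L$ with the following property: the class space of
  every coupling of $P$ is invariant under $P_0$ and under every element of
  $\mathcal L$.
\end{lem}
\begin{proof}
  Let $D$ be a common denominator of the entries of $P_0$, and put $M_0=DP_0$.
  Scale the basis of $\mathcal L$ to integer matrices $M_1,\dots,M_m$, so that
  $m\le n^2$. Let $H$ be the largest absolute value of an entry of
  $M_0,\dots,M_m$. Put
  \[
    N=Hn^{2n+3}+2,\qquad P=\frac1D\sum_{j=0}^m N^{-j}M_j .
  \]
  The entries of $M_0$ are at least $1$, and the other terms contribute less
  than $H/(N-1)<1$ to each entry of the sum. So $P$ is strictly positive and
  stochastic. Its entries have polynomially many digits.

  Let $W$ be the class space of a coupling of $P$. It is spanned by vectors
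  $\psi=k\one_C-\one$, whose entries are integers of absolute value at most $n$.
  By Cramer's rule, its annihilator is spanned by integer row vectors $\lambda$
  with entries of absolute value at most $n!\,n^n\le n^{2n}$.

  For such $\lambda$ and $\psi$, the numbers $a_j=\lambda M_j\psi$ are integers
  with $|a_j|\le Hn^{2n+3}<N-1$. Since $PW\subseteq W$, we have
  $\sum_ja_jN^{-j}=0$. If some $a_j$ were non-zero, the first non-zero term
  would exceed the sum of the later ones in absolute value. So all the $a_j$
  vanish, and $M_jW\subseteq W$ for every $j$.
\end{proof}

\subsection{Coordinates}

Each proposed coalescence number will live on its own coordinate of the state
space. A full product would be too large when there are many coordinates, and
independence four at a time is all that we need.

\begin{defn}
  Let $Y_1,\dots,Y_r$ be finite non-empty sets. A \emph{coordinate system} for
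  them is a finite set $S$, with maps $y_i:S\to Y_i$ and two strictly positive
  rational probability vectors $\rho$ and $\nu$, such that:
  \begin{itemize}
  \item under $\rho$, any four or fewer of the $y_i$ are independent;
  \item under $\nu$, each $y_i$ is uniformly distributed on $Y_i$.
  \end{itemize}
\end{defn}

The product $\prod_iY_i$, with $\rho$ and $\nu$ uniform, is one example. We can
always make $\nu$ non-uniform by \emph{splitting a state}: replace one state by
two with the same coordinates, and share its masses between them in the ratio
$1:2$.

\begin{lem}\label{lem:coord}
  Suppose $|Y_i|\le m$ for all $i$. In time polynomial in $r$ and $m$, one can
  construct a coordinate system with $\nu$ non-uniform and
  $n\le16(r+1)^4m^4+1$.
\end{lem}
\begin{proof}
  We adapt Joffe's construction \cite{Jo}. Take a prime $q$ with
  $(r+1)m\le q\le2(r+1)m$. Let $S$ be the set of polynomials of degree at most
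  $3$ over $\F_q$, and let $\rho$ be uniform. Choose maps $\varphi_i:\F_q\to Y_i$
  whose fibres differ in size by at most one, and put $y_i(s)=\varphi_i(s(i))$.
  By interpolation, any four or fewer of the $y_i$ are independent.

  Put $d_i(y)=q/(|Y_i|\,|\varphi_i^{-1}(y)|)$. Each fibre has at least $r+1$
  elements, and its size differs from $q/|Y_i|$ by less than one. Hence
  $|d_i(y)-1|<1/(r+1)$, and
  \[
    \nu(s)=\rho(s)\Bigl(1+\sum_{i}\bigl(d_i(y_i(s))-1\bigr)\Bigr)
  \]
  is strictly positive. Each $d_i(y_i)$ has mean $1$ under $\rho$. By pairwise
  independence,
  \[
    \nu(y_j=y)=\rho(y_j=y)\,d_j(y)=1/|Y_j| .
  \]
  So $\nu$ is a probability vector with uniform marginals. Finally, split a
  state.
\end{proof}

The next lemma is a version of the familiar fact that a Boolean function of
degree one depends on a single variable (see for example \cite{FKN}).

\begin{lem}\label{lem:junta}
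  In a coordinate system, suppose that $\psi=c\one+\sum_ie_i$ takes only the
  values $0$ and $1$, where $c$ is a constant and $e_i$ is a function of $y_i$.
  Then at most one $e_i$ is non-constant.
\end{lem}
\begin{proof}
  Take expectations under $\rho$. By changing $c$, we may suppose that
  $\E e_i=0$ for all $i$. Fix $i\ne j$. A product of at most four of these
  functions has mean zero if some index occurs in it exactly once. Hence
  \[
    \E[\psi\,e_ie_j]=0,\qquad
    \E[\psi^2e_ie_j]=2\,\E[e_i^2]\,\E[e_j^2].
  \]
  Since $\psi^2=\psi$ and $\rho$ is strictly positive, $e_i$ or $e_j$ is zero.
\end{proof}

\section{Prescribing the coalescence numbers}\label{sec:main}

\subsection{Switches}

\begin{defn}
  A \emph{switch} is a triple $(k,X,Z)$, where $k\ge2$ is an integer, $X$ is a
  finite non-empty set, and $Z$ is a subspace of $\R^X$ given by a rational
  basis. The switch is \emph{on} if $Z$ contains a vector all of whose entries
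  are $\pm1$, and \emph{off} otherwise.
\end{defn}

An instance of \textsc{Partition} gives a switch for any $k$, with
$Z=\{h\mid\sum_xa_xh(x)=0\}$. This switch is on iff the instance has a solution.
Taking $X$ to be a point and $Z=\R^X$ gives a \emph{trivial} switch, which is on.

To a switch we associate the set $Y=[k]\times X$, pictured as $k$ rows indexed
by $[k]$. We use two spaces of functions on $Y$:
\begin{itemize}
\item $G$ consists of the functions $(t,x)\mapsto\gamma(t)$ with
  $\gamma(1)=\gamma(2)$ and $\sum_t\gamma(t)=0$;
\item $\tilde Z$ consists of the functions $\tilde h$, for $h\in Z$, where
  \[
    \tilde h(1,x)=h(x),\qquad \tilde h(2,x)=-h(x),\qquad
    \tilde h(t,x)=0\quad(t\ge3).
  \]
\end{itemize}
All these functions have sum zero, and $G\cap\tilde Z=0$.

The idea is as follows. The space $G$ distinguishes all the rows except the first
two. We shall see that a coupling which uses this switch is forced to have $k$
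classes of equal mass. It must then cut the union of the first two rows in half,
and the only cuts available come from vectors of signs in $Z$.

\subsection{The construction}

\begin{prop}\label{prop:main}
  Let $(k_i,X_i,Z_i)$, for $1\le i\le r$, be switches, and let
  $(S,(y_i),\rho,\nu)$ be a coordinate system for the sets
  $Y_i=[k_i]\times X_i$. From these data one can compute, in polynomial time, a
  strictly positive rational stochastic matrix $P$ on $S$, with stationary
  distribution $\nu$, such that
  \[
    K(P)=\{1\}\ \cup\ \{\,k_i\mid\text{the $i$th switch is on}\,\}\ \cup\
    \begin{cases}\{n\}&\text{if $\nu$ is uniform,}\\
                 \emptyset&\text{otherwise.}\end{cases}
  \]
\end{prop}
\begin{proof}
  Each $y_i$ is onto, so we may regard $G_i$ and $\tilde Z_i$ as spaces of
  functions on $S$. They lie in $\nu^\perp$. The sum
  \[
    E=\bigoplus_{i}\,(G_i\oplus\tilde Z_i)
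  \]
  is direct. Indeed, suppose that $\sum_ie_i=0$ with
  $e_i\in G_i\oplus\tilde Z_i$. By pairwise independence, the variances of the
  $e_i$ under $\rho$ add up to zero. So each $e_i$ is constant, and a constant in
  $\nu^\perp$ is zero.

  Let $P_0=\one\nu$ be the matrix all of whose rows equal $\nu$. Let $\mathcal L$
  be the space of matrices $L$ such that
  \[
    L\one=0,\qquad \nu L=0,\qquad
    LG_i\subseteq G_i\ \text{ and }\ L\tilde Z_i=0\quad\text{for all }i .
  \]
  These are rational linear conditions, so a basis of $\mathcal L$ can be
  computed in polynomial time. Let $P\in P_0+\mathcal L$ be given by
  lemma~\ref{lem:generic}. Then $\nu P=\nu$. Since $P_0$ vanishes on
  $\nu^\perp$, we also have $PG_i\subseteq G_i$ and $P\tilde Z_i=0$.

  \medbreak\noindent
  \emph{The listed numbers occur.} We apply lemma~\ref{lem:block} three times.
  \begin{itemize}
  \item The partition with one block gives $1\in K(P)$.
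  \item If $\nu$ is uniform, then $P$ preserves the functions of sum zero. The
    partition into singletons gives $n\in K(P)$.
  \item Suppose that $h\in Z_i$ has entries $\pm1$. Partition $Y_i$ into the sets
    $\{\tilde h=1\}$ and $\{\tilde h=-1\}$ and the rows $t\ge3$, and pull this
    partition back to $S$. It has $k_i$ blocks, and its space of contrasts is
    $G_i\oplus\R\tilde h$. The matrix $P$ maps this space into $G_i$, so
    $k_i\in K(P)$.
  \end{itemize}

  \medbreak\noindent
  \emph{No other number occurs.} Let $\mu$ be a coupling of $P$, with coalescence
  number $k\ge2$ and class space $W$. By lemma~\ref{lem:space},
  $W\subseteq\nu^\perp$. By the choice of $P$, the space $W$ is invariant under
  $\mathcal L$.

  Suppose first that some $\psi\in W$ lies outside $E$. Then
  $\psi\notin\R\one\oplus E$, because $\psi\in\nu^\perp$. Choose a row vector
  $\lambda$ that vanishes on $\R\one\oplus E$ and has $\lambda\psi=1$. For any
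  $\theta\in\nu^\perp$, the matrix $\theta\lambda$ belongs to $\mathcal L$ and
  sends $\psi$ to $\theta$. Hence $W=\nu^\perp$. In particular,
  $\one_{\{s\}}-\nu(s)\one\in W$ for every state $s$. By lemma~\ref{lem:space},
  $k\nu(s)$ is a positive integer, so $\nu(s)\ge1/k\ge1/n$ for every $s$. It
  follows that $\nu$ is uniform and $k=n$.

  From now on we suppose that $W\subseteq E$. We proceed in three steps.

  \smallbreak\noindent
  \emph{Step 1: the shape of a class.} Let $C$ be a class. The function
  $\one_C-\frac1k\one$ is a non-zero element of $E$. By lemma~\ref{lem:junta},
  exactly one of its components in the spaces $G_i\oplus\tilde Z_i$ is non-zero.
  So for some $i$, the set $C$ depends only on $y_i$, and
  \[
    \one_C=\tfrac1k\one+g+\tilde h,\qquad g(t,x)=\gamma(t),\quad g\in G_i,\quad
    h\in Z_i .
  \]
  Put $\alpha_t=\frac1k+\gamma(t)$. For $t\ge3$ we have $\alpha_t\in\{0,1\}$. On
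  the first two rows, $\alpha_1\pm h(x)\in\{0,1\}$ for every $x\in X_i$. There
  are therefore two possibilities:
  \begin{itemize}
  \item $\alpha_1\in\{0,1\}$ and $h=0$, so that $C$ contains all or none of the
    first two rows;
  \item $\alpha_1=\frac12$ and $2h\in\{-1,1\}^{X_i}$, so that the $i$th switch is
    on.
  \end{itemize}
  In both cases, $k_i/k=\sum_t\alpha_t=2\alpha_1+\sum_{t\ge3}\alpha_t$ is an
  integer. Thus $k$ divides $k_i$.

  \smallbreak\noindent
  \emph{Step 2: $k=k_i$.} If $k_i=2$, this follows from step~1. If $k_i\ge3$,
  then $\gamma(3)=\alpha_3-\frac1k$ is not zero, so $g\ne0$. Choose a row vector
  $\lambda$ with $\lambda g=1$ that vanishes on $\one$, on every $\tilde Z_j$,
  and on every $G_j$ with $j\ne i$. For any $\theta\in G_i$, the matrix
  $\theta\lambda$ belongs to $\mathcal L$ and sends $g+\tilde h\in W$ to
  $\theta$. Hence $G_i\subseteq W$.

  Let $B$ be the set of states whose $i$th coordinate lies in the third row. Then
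  $\one_B-\frac1{k_i}\one\in G_i\subseteq W$. By lemma~\ref{lem:space}, $k_i$
  divides $k$. Together with step~1, this gives $k=k_i$.

  \smallbreak\noindent
  \emph{Step 3: the $i$th switch is on.} Take a minimal word of which $C$ is a
  fibre. By step~1, each of its other fibres depends on a single coordinate. That
  coordinate must be $y_i$: non-empty sets that depend on different coordinates
  intersect, by independence under $\rho$.

  One of these $k$ fibres, say $C'$, contains a state whose $i$th coordinate lies
  in the first row. It cannot contain all of the first two rows, since these have
  mass $2/k_i$ and $\nu(C')=1/k=1/k_i$. So $C'$ falls under the second
  possibility of step~1, and the $i$th switch is on.
\end{proof}

\section{Consequences}\label{sec:cons}

\subsection{Which sets occur}

\begin{prop}\label{prop:sets}
  A finite non-empty set $A$ of positive integers equals $K(P)$ for some
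  irreducible $P$ iff its least element divides all its elements.

  If $1\in A$ and $m=\max A$, then $P$ can be chosen strictly positive and
  rational, with at most $16m^8+1$ states.
\end{prop}
\begin{proof}
  Let $P$ have period $p$, so that $p\in K(P)$. Take a coupling with coalescence
  number $k$, and a minimal word. States in different cyclic classes of the chain
  are never merged. So each cyclic class, which has mass $1/p$, is a union of
  fibres of this word, which have mass $1/k$. Hence $p$ divides $k$, and the
  condition is necessary.

  Suppose next that $1\in A$. If $A=\{1\}$, take a single state. Otherwise take a
  trivial switch for each $k\in A\setminus\{1\}$. There are at most $m-1$
  switches, and $|Y_i|\le m$. Lemma~\ref{lem:coord} and
  proposition~\ref{prop:main} give the required matrix.

  Finally, let $A=pA'$ with $p\ge2$ and $1\in A'$, and choose $P$ on $S$ with
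  $K(P)=A'$. Define $P'$ on $S\times\mathbb Z/p\mathbb Z$ as follows. From
  $(s,0)$ move to $(t,1)$ with probability $p_{st}$. From $(s,j)$ with $j\ne0$,
  move to $(s,j+1)$. This chain is irreducible. Only the moves from layer $0$ are
  random, so its couplings $\mu'$ correspond bijectively to the couplings $\mu$
  of $P$.

  A word over $\supp\mu'$ rotates the layers, and acts on each of them as a
  (possibly empty) word over $\supp\mu$. Its image therefore has at least
  $p\,k(\mu)$ elements. This size is attained by taking a minimal word for $\mu$
  and repeating each of its maps $p$ times. Thus $K(P')=pK(P)=A$.
\end{proof}

\subsection{The cost of determining the set}

\begin{prop}\label{prop:complexity}
  For strictly positive rational stochastic matrices, we have:
  \begin{enumerate}
  \item For each fixed $k\ge2$, deciding whether $k\in K(P)$ is $\NP$-complete.
    This remains true for doubly stochastic $P$.
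  \item The set $K(P)$ can be computed in polynomial time from the answers to one
    list of $\NP$ queries. Conversely, any list of instances of\/
    \textsc{Partition} can be turned in polynomial time into one matrix $P$, such
    that the $i$th instance has a solution iff $i+1\in K(P)$.
  \item For each $\varepsilon>0$, it is $\NP$-hard to distinguish the case
    $K(P)=\{1\}$ from the case $K(P)=\{1,k\}$ with $k\ge n^{1-\varepsilon}$.
  \end{enumerate}
\end{prop}
\begin{proof}
  The upper bounds follow from proposition~\ref{prop:np}, since
  $K(P)\subseteq[n]$. For the lower bounds we apply proposition~\ref{prop:main}
  to switches made from instances of \textsc{Partition}. We may suppose that each
  instance has $|X|\ge2$.
  \begin{enumerate}
  \item Use one switch, with $S=[k]\times X$ and $\nu$ uniform. The matrix is
    doubly stochastic and $n>k$. So $k\in K(P)$ iff the switch is on.
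  \item Give the $i$th switch the number $k_i=i+1$, and use the coordinate system
    of lemma~\ref{lem:coord}.
  \item Fix an integer $c\ge1$ with $c/(c+2)\ge1-\varepsilon$. Use one switch
    with $k=|X|^c$, and let $S$ be $[k]\times X$ with one state split. Then
    $K(P)$ is $\{1,k\}$ or $\{1\}$, according as the switch is on or off.
    Moreover $n=|X|^{c+1}+1\le|X|^{c+2}$, so $k\ge n^{1-\varepsilon}$.
  \end{enumerate}
\end{proof}

\noindent
The second point says that computing $K(P)$ is complete for polynomial time with
non-adaptive $\NP$ queries. The third concerns the avoidance problem: $k_{\max}$
lies between $1$ and $n$, and unless $\mathrm P=\NP$ it cannot be approximated in
polynomial time within a factor $n^{1-\varepsilon}$, for any $\varepsilon>0$.

The period of a chain is easy to compute. For aperiodic chains, no further
information about the set $K(P)$ is easy.

\begin{cor}\label{cor:rice}
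  Consider a property of the finite sets of positive integers that contain $1$.
  Suppose that it holds for some of these sets and fails for others. Then
  deciding whether $K(P)$ has the property is $\NP$-hard or $\coNP$-hard, even
  for strictly positive $P$.
\end{cor}
\begin{proof}
  Any two such sets are joined by a sequence of insertions and deletions of
  single elements other than $1$. So there are a set $A$ and a number $k\notin A$
  such that exactly one of $A$ and $A\cup\{k\}$ has the property. Use trivial
  switches for $A\setminus\{1\}$, an instance of \textsc{Partition} for $k$, and
  the coordinate system of lemma~\ref{lem:coord}. Then $K(P)$ is $A\cup\{k\}$ if
  the instance has a solution, and $A$ otherwise.
\end{proof}

Recall that $\mathrm{DP}$ is the class of intersections of a language in $\NP$
with a language in $\coNP$ \cite{PY}.

\begin{cor}
  Fix a finite set $A$ of positive integers containing $1$. Deciding whether
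  $K(P)=A$ is $\coNP$-complete if $A=\{1\}$, and $\mathrm{DP}$-complete
  otherwise.
\end{cor}
\begin{proof}
  By proposition~\ref{prop:np}, the condition $A\subseteq K(P)$ is in $\NP$, and
  the condition $K(P)\subseteq A$ is in $\coNP$. As $K(P)$ is never empty, this
  gives both upper bounds. For $A=\{1\}$, hardness is point~3 of
  proposition~\ref{prop:complexity}.

  Otherwise choose $k\in A\setminus\{1\}$ and a positive integer $k'\notin A$.
  Given two instances of \textsc{Partition}, attach the first to $k$ and the
  second to $k'$. Use trivial switches for $A\setminus\{1,k\}$, and take $\nu$
  non-uniform. Then $K(P)=A$ iff the first instance has a solution and the second
  has none.
\end{proof}

\section{Conclusion, and questions raised}

The set $K(P)$ can be determined, by a search through sets of at most $2n^2$
maps. Its elements satisfy no general law except divisibility by the period, and
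the search cannot be replaced by a polynomial time test unless $\mathrm P=\NP$.
In particular, it is $\coNP$-complete to decide whether coupling from the past
succeeds for \emph{every} grand coupling of a given chain, although by
corollary~\ref{cor:codim} the chains for which it does not are very exceptional.

Our matrices have entries with polynomially many digits, and
lemma~\ref{lem:generic} depends on this. We do not know how much of
proposition~\ref{prop:main} survives when the common denominator is bounded by a
polynomial in $n$.

The construction also makes no attempt at reversibility. For a reversible chain,
the orthogonal complement of a class space is invariant too, and this may
produce further couplings. It would be interesting to know which sets $K(P)$
occur in that case.

Finally, proposition~\ref{prop:sets} leaves the number of states free. For an
aperiodic doubly stochastic matrix on exactly $n$ states, $K(P)$ is a set of
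divisors of $n$ that contains $1$ and $n$. We do not know whether every such set
occurs.

\end{document}
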